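\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\ZZl}{\ZZ_{(l)}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\St}{{\rm St}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\jac}{{\rm jac}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\sfh}{{\mathsf h}}
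\newcommand{\sfp}{{\mathsf p}}
\newcommand{\ld}{\langle}
\newcommand{\rd}{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}
\title{On Chen's relations for subgroups of maximal rank of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Smit and Edixhoven expressed the invariants of a non-split torus of
$\GL_2(\FF)$, and of its normalizer, in terms of those of subgroups
containing the diagonal torus. We prove that such a relation exists, with
integer coefficients and over every finite field $\FF$, for every subgroup
of maximal rank of $\GL_n$ that is connected or reductive. An example shows
that this last hypothesis cannot be dropped. For the Singer torus and its
normalizer we give explicit relations, and we determine exactly which primes
have to be inverted in them.
\end{abstract}

\def\abstractname{Abstract (French version)}
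\begin{abstract}
De Smit et Edixhoven ont exprim\'e les invariants d'un tore non
d\'eploy\'e de $\GL_2(\FF)$, et de son normalisateur, \`a l'aide de ceux de
sous-groupes contenant le tore diagonal. Une telle relation existe, \`a
coefficients entiers et sur tout corps fini $\FF$, pour tout sous-groupe de
rang maximal de $\GL_n$ qui est connexe ou r\'eductif. Un exemple montre que
l'on ne peut omettre cette hypoth\`ese. Pour le tore de Singer et son
normalisateur, nous donnons des relations explicites et d\'eterminons les
nombres premiers qu'il faut y inverser.
\end{abstract}

\bigskip\noindent
This article carries the relations behind Chen's isogeny from $\GL_2$ to
$\GL_n$, and from Cartan subgroups and their normalizers to all connected or
reductive subgroups of maximal rank (Theorem~\ref{main}). We also find the
exact denominators for the two original relations in every rank
(Theorem~\ref{denom}), and we disprove the statement for arbitrary subgroups
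of maximal rank (Theorem~\ref{counter}).

Let $\FF$ be a field with $q$ elements, of characteristic $p$, and put
$G=G_n:=\GL_n(\FF)$. We write $T$ for the diagonal subgroup,
$T':=\FF_{q^n}^*$ for the Singer torus, and
$N':=T'\rtimes\Gal(\FF_{q^n}/\FF)$. A subgroup of $G$ will be called
\emph{split} if it contains $T$. The basic examples are the \emph{pattern
groups}: for a preorder $P$ on $\{1,\dots,n\}$, the group $H_P$ consists of
the $g\in G$ with $g_{ij}=0$ unless $i\leq_P j$. Among them is the block
upper triangular group $B_\ba$ attached to a composition $\ba$ of $n$; we
write $\ell(\ba)$ for the number of parts of $\ba$. By a \emph{$G$-object}
of an additive category we mean an object $M$ with an action of $G$ such
that, for each subgroup $K$, the functor $\Hom(-,M)^K$ is represented by an
object~$M^K$.

Our starting point is the following result
\cite[Th\'eor\`emes 2 and 3, Remarque 4]{SE}.

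\begin{theorem}[de Smit and Edixhoven, 2000]\label{old}
Let $n=2$, let $B=B_{(1,1)}$, and let $N$ be the group of monomial matrices.
For $G$-objects $M$ of a $\QQ$-linear additive category there are functorial
isomorphisms
\begin{eqnarray}
M^{T'}\oplus M^B\oplus M^B&\cong&M^T\oplus M^G\oplus M^G,\label{r1}\\
M^{N'}\oplus M^B&\cong&M^N\oplus M^G.\label{r2}
\end{eqnarray}
For $l$ prime, one can replace $\QQ$ by $\ZZl$ in \eqref{r1} exactly when
$l\nmid q^2-1$, and in \eqref{r2} exactly when $l\nmid q-1$.
\end{theorem}

\noindent
For the jacobian of the modular curve $X(p)$ this gives the isogenies found
by Chen \cite{Chen1}. They have since been extended to composite level
\cite{Chen3,DLM} and realized by explicit correspondences
\cite{Chen2,CS,RW}, always for $\GL_2$. In higher rank, a relation over
$\QQ$ for the maximal tori themselves is a formal consequence of the two
classical expressions \eqref{st} for the Steinberg character. The
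permutation characters of $G_{2m}$ on $\GL_m(\FF_{q^2})$ and on
$G_m\times G_m$ were decomposed by Henderson \cite{Hen}, using that these
are symmetric subgroups. Our proof of the general case does not decompose
any character into irreducibles.

An algebraic subgroup of $\GL_n$ has \emph{maximal rank} if it contains a
maximal torus of $\GL_n$. We call it \emph{reductive} if its identity
component is reductive.

\begin{theorem}\label{main}
Let $\bH$ be an algebraic subgroup of maximal rank of $\GL_n$, defined over
$\FF$, and let $H=\bH(\FF)$. Suppose that $\bH$ is connected or reductive.
Then there are split subgroups $K_1,\dots,K_a,K'_1,\dots,K'_b$ of $G$ such
that, for $G$-objects $M$ of any $\QQ$-linear additive category, there is a
functorial isomorphism
$$
M^H\oplus M^{K_1}\oplus\dots\oplus M^{K_a}\;\cong\;
M^{K'_1}\oplus\dots\oplus M^{K'_b}.
$$
If $\bH$ is connected, the $K_i$ and $K'_j$ can be taken to be pattern
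groups.
\end{theorem}

\noindent
The connected case covers the unit group of every subalgebra of $M_n(\FF)$
that contains an \'etale subalgebra of dimension $n$, for instance
$\GL_m(\FF_{q^r})$ and its parabolic subgroups when $n=mr$. The reductive
case covers the normalizers of all maximal tori and all twisted Levi
subgroups. By Kantor's theorem \cite{Kan}, it also covers every subgroup of
$G$ containing $T'$. Taking abelian varieties up to isogeny, we find that
for any smooth projective curve $X$ with an action of $G$ the product
$\jac(X/H)\times\prod\jac(X/K_i)$ is isogenous to $\prod\jac(X/K'_j)$.

\begin{proof}[Proof of Theorem~\ref{main}]
For every object $Y$ we have $\Hom(Y,M^K)=\Hom_G(\QQ[G/K],\Hom(Y,M))$. As in
\cite{SE}, Yoneda's lemma therefore reduces the theorem to an identity
between permutation characters.

Let $\calR_n$ be the space of $\QQ$-valued class functions on $G_n$. For
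$g\in G_n$, let $\ld g\rd\in\calR_n$ be supported on the class of $g$, with
value the order of the centralizer of $g$. For a non-empty subset $A$ of
$G_n$, let $[A]$ be the mean of the $\ld g\rd$ with $g\in A$. If $A$ is a
subgroup, $[A]$ is the character of $\QQ[G_n/A]$. The rule
$\ld g\rd\ld g'\rd=\ld g\oplus g'\rd$ makes $\calR=\bigoplus_{n\geq0}\calR_n$
a commutative graded ring, with $[A][A']=[A\times A']$. Let $\calS$ be the
$\ZZ$-span of the $[K]$ with $K$ split, and $\calS^\circ$ that of the
$[H_P]$. Both are subrings. We must show that $[H]\in\calS$, and that
$[H]\in\calS^\circ$ if $\bH$ is connected. A superscript $(r)$ will mean
that an object is formed over $\FF_{q^r}$ instead of $\FF$, and $\iota_r$
will denote induction from $\GL_m(\FF_{q^r})$ to $G_{mr}$.

In the connected case we write $[H]$ as a polynomial in certain basic class
functions (Steps 1--3). Reading these as power sums, we get a symmetric
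function with integer coefficients (Step 4), and every such symmetric
function comes from pattern groups (Step 5). Step 6 deals with the group of
components.

\step{Step 1: reduction to partial orders.}
Let $P$ be a preorder on a set $I$ with $n$ elements, and let $\bH_P$ be its
pattern group in $\GL(\Fbar^I)$. Let $\phi$ raise the coordinates of
$\Fbar^I$ to the power $q$. For $w\in\Aut(P)$, let $H_{P,w}$ be the group of
elements of $\bH_P$ that commute with $w\phi$. It acts on the
$n$-dimensional $\FF$-space of vectors fixed by $w\phi$, so it is a subgroup
of $G_n$, defined up to conjugacy. For the discrete order we get the maximal
tori $T_w$, $w\in S_n$. The Steinberg character of $G_m$ is
\begin{equation}\label{st}
\St_m=\sum_\ba(-1)^{m-\ell(\ba)}[B_\ba]
=\frac1{m!}\sum_{w\in S_m}\sgn(w)[T_w],
\end{equation}
where $\ba$ runs through the compositions of $m$. The first expression is
due to Curtis \cite{Cur}; for the second see Srinivasan \cite{Sri} and
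\cite[7.3 and 7.14]{DL}. Let $\St_\ba$ be the parabolic induction from
$B_\ba$ of $\bigotimes_i\St_{a_i}$. Let $S_\ba=\prod_i S_{a_i}$, and let
$P_\ba$ be the partial order whose pattern group is generated by $T$ and the
unipotent radical of $B_\ba$. Then \eqref{st} and inclusion--exclusion give
\begin{equation}\label{one}
[G_m]=\sum_\ba(-1)^{m-\ell(\ba)}\St_\ba,\qquad
\St_\ba=\frac1{\#S_\ba}\sum_{w\in S_\ba}\sgn(w)[H_{P_\ba,w}].
\end{equation}

Now let $P$ be a \emph{partial order}, $W$ a subgroup of $\Aut(P)$, and
$\epsilon\colon W\to\{\pm1\}$ a character. Let $\sigma\in\Aut(P)$ normalize
$W$ and fix $\epsilon$. In Steps 2--5 we prove that
\begin{equation}\label{mean}
\frac1{\#W}\sum_{w\in W}\epsilon(w)[H_{P,w\sigma}]\;\in\;\calS^\circ.
\end{equation}
This implies the connected case. Indeed, a connected $\bH$ has a maximal
torus defined over $\FF$, and is generated by this torus and some root
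groups \cite[18.2 and 13.20]{Borel}. In a basis of eigenvectors permuted by
Frobenius we thus have $H=H_{Q,\sigma}$ for a preorder $Q$. The Levi factor
of $H$ is $\prod_i\GL_{m_i}(\FF_{q^{r_i}})$, where $i$ runs through the
$\sigma$-orbits of equivalence classes of $Q$. Taking for the torus the
product of the diagonal tori of these factors, we may assume that
$\sigma^{r_i}$ is the identity on the classes of the $i$th orbit. Apply
\eqref{one} to each factor, inflate to $H$, and induce to $G$. This writes
$[H]$ as a signed sum of terms indexed by tuples of compositions $(\ba_i)$.
Each term is a mean as in \eqref{mean}: here $P$ is obtained from $Q$ by
putting the order $P_{\ba_i}$ on each class of the $i$th orbit, compatibly
with $\sigma$, and $W=\prod_i S_{\ba_i}^{r_i}$, and $\epsilon=\sgn$. (For
$w\in W$, the relevant torus in the $i$th factor is given by the restriction
of $(w\sigma)^{r_i}$ to one class. These restrictions are equidistributed in
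$\prod_i S_{\ba_i}$, and the product of their signs is $\sgn(w)$.)

\step{Step 2: functions with unipotent support.}
Let $\calU_m\subset\calR_m$ consist of the functions that are invariant
under multiplication by the centre $Z$ and supported on the scalar multiples
of unipotent elements. Its dimension is the number of partitions of $m$.

For a partition $\lambda$ of $m$, write $\FF^m=V_1\oplus V_2\oplus\cdots$
with consecutive coordinate subspaces $V_i$ of dimension $\lambda_i$. Choose
an endomorphism $\xi$ that maps each $V_i$ onto $V_{i+1}$. Let $U$ be the
unipotent radical of $B_\lambda$, and $\psi$ a non-trivial character of
$\FF$. Let $\gamma_\lambda$ be induced from the character
$zu\mapsto\psi(\tr(\xi u))$ of $ZU$. This is a generalized Gelfand--Graev
character, and the triangularity that follows is well known
(cf.~\cite{Kaw}).

The inner product $(\gamma_\lambda,[B_\nu])$ counts the $U$-orbits of flags
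$0=X_0\subset X_1\subset\cdots$ of type $\nu$ on whose stabilizers our
character is trivial. By the Bruhat decomposition, each orbit contains
exactly one flag of graded subspaces. For such a flag the condition says
that $\tr(\xi y)=0$ for all endomorphisms $y$ preserving the flag, because
only the component of $y$ of degree $-1$ matters. This is equivalent to
$\xi X_j\subset X_{j-1}$ for all $j$, and it forces
$X_j\subset\ker\xi^j$. As $\ker\xi^j$ has dimension
$\lambda_1+\dots+\lambda_j$, we find that $(\gamma_\lambda,[B_\nu])$ is $0$
unless $\nu\leq\lambda$ in the dominance order, and is $1$ for
$\nu=\lambda$. In particular, $\calU_m$ has a basis $(z_\nu)$ dual to the
$[B_\nu]$.

Suppose that $\lambda\neq(m)$. We can then choose $\xi$ so that its non-zero
entries are the edges of a tree on $\{1,\dots,m\}$. Namely, if $(e_j)$ and
$(e'_j)$ are the standard bases of $V_1$ and $V_2$, send $e_j$ to
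$e'_j+e'_{j+1}$ for $j<\lambda_2$ and to $e'_{\lambda_2}$ for
$j\geq\lambda_2$; on the other $V_i$ take coordinate projections. Let $E$ be
the set of edges. They are covering relations of $P_\lambda$, so removing a
subset $S$ of $E$ leaves a partial order $P_\lambda-S$. The permutation
representation of $TU$ on $TU/H_{P_\lambda-S}\cong\FF^S$ has a basis indexed
by the characters of the quotient $\FF^E$ of $U$ with support in $S$. Since
$E$ is a tree, $T/Z$ acts simply transitively on the characters with support
$E$. Hence
\begin{equation}\label{tree}
\gamma_\lambda=\sum_{S\subset E}(-1)^{\#(E-S)}[H_{P_\lambda-S}].
\end{equation}
Characters whose stabilizer in $T$ is $Z$ are also used in \cite{MS}, to
produce $T$-fixed vectors.

\step{Step 3: cumulants.}
Let $P$ be a partial order on $I$ and $w\in\Aut(P)$. Let $\Pi^w$ be the
lattice of partitions of $I$ whose blocks are permuted by $w$, ordered by
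refinement, with greatest element $\hat1$ and M\"obius function $\mu_w$ (we
refer to \cite[Ch.~3]{Sta} for M\"obius functions). For a partition $\pi$,
let $P|\pi$ be the disjoint union of the orders $P|\beta$ induced on its
blocks $\beta$. Put
$$
\kappa(P,w)=\sum_{\pi\in\Pi^w}\mu_w(\pi,\hat1)\,[H_{P|\pi,w}],\qquad
c_\nu(P,w)=(\kappa(P,w),[B_\nu])\in\ZZ.
$$

We claim that $\kappa(P,w)\in\calU_n$. Write $H_{P|\pi,w}=T_w\ltimes U_\pi$
with $U_\pi$ a $p$-group. For $s\in T_w$, let $\pi_s\in\Pi^w$ be the
partition of $I$ according to the eigenvalues of $s$. The centralizer of $s$
in $U_\pi$ is $U_{\pi\wedge\pi_s}$. By the uniqueness of the Jordan
decomposition, the non-empty fibres of the map $(x,u)\mapsto xsux^{-1}$ from
$U_\pi\times U_{\pi\wedge\pi_s}$ to $sU_\pi$ all have $\#U_{\pi\wedge\pi_s}$
elements. So this map is onto, and $[sU_\pi]=[sU_{\pi\wedge\pi_s}]$. Now if
$\pi_s\neq\hat1$, then $\sum_\pi\mu_w(\pi,\hat1)\Psi(\pi\wedge\pi_s)=0$ for
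every function $\Psi$ on $\Pi^w$. (This is clear for the indicator functions
of the sets $\{\pi:\pi\geq\pi_0\}$, and these form a basis.) Hence only
scalar $s$ contribute to $\kappa(P,w)$, which proves the claim.

It follows that $\kappa(P,w)=\sum_\nu c_\nu(P,w)z_\nu$. For $n>1$ we have
$c_{(n)}(P,w)=\sum_\pi\mu_w(\pi,\hat1)=0$. From now on $\nu$ runs only
through the partitions different from $(2),(3),\dots$; we call these
\emph{admissible}. We shall need the following fact, over every finite
field.
\begin{equation}\label{span}
\parbox{0.82\textwidth}{As $P$ runs through the partial orders on $m$
points, the vectors $(c_\nu(P,1))_\nu$ generate the group of all integer
vectors indexed by the admissible partitions of $m$.}
\end{equation}
This is clear for $m=1$. For $m>1$ and $\lambda\neq(m)$, formula
\eqref{tree} remains true with $\kappa(P_\lambda-S,1)$ in place of
$[H_{P_\lambda-S}]$. Indeed, if $\pi\neq\hat1$, some edge of the tree joins
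two different blocks of $\pi$, so the terms involving $\pi$ cancel in pairs.
Now \eqref{span} follows from the triangularity of Step 2.

For $\pi\in\Pi^w$, let $\pi/w$ be a set of representatives of the $w$-orbits
of blocks, and let $r=r(\beta)$ be the length of the orbit of $\beta$. The
interval below $\pi$ in $\Pi^w$ is the product, over $\beta\in\pi/w$, of the
lattices of $w^r$-stable partitions of $\beta$. For $\pi_0\leq\pi$ the group
$H_{P|\pi_0,w}$ is the corresponding product of groups over the fields
$\FF_{q^r}$. Therefore
$$
\sum_{\pi_0\leq\pi}\mu_w(\pi_0,\pi)[H_{P|\pi_0,w}]
=\prod_{\beta\in\pi/w}\iota_r\,\kappa^{(r)}(P|\beta,w^r),
$$
and M\"obius inversion gives
\begin{equation}\label{cum}
[H_{P,w}]=\sum_{\pi\in\Pi^w}\;\prod_{\beta\in\pi/w}\;
\sum_{|\nu|=\#\beta}c^{(r)}_\nu(P|\beta,w^r)\;\iota_rz_\nu^{(r)}.
\end{equation}

\step{Step 4: integrality.}
For each admissible $\nu$ take variables $x_{\nu,1},x_{\nu,2},\dots$ of
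degree $|\nu|$. Let $\sfh_{\nu,k}$ be their complete symmetric functions and
$\sfp_{\nu,r}$ their power sums. The polynomial ring
$\Lambda=\ZZ[\sfh_{\nu,k}]$ consists of those elements of the polynomial
ring $\Lambda_\QQ=\QQ[\sfp_{\nu,r}]$ in which every monomial in the
$x_{\nu,i}$ has an integer coefficient. Define a ring homomorphism
$$
\ev\colon\Lambda_\QQ\to\calR,\qquad \sfp_{\nu,r}\mapsto\iota_rz_\nu^{(r)}.
$$
Let $\theta(P,w)\in\Lambda_\QQ$ be the right hand side of \eqref{cum} with
$\sfp_{\nu,r}$ in place of $\iota_rz_\nu^{(r)}$, so that
$\ev\,\theta(P,w)=[H_{P,w}]$. We show that, in the situation of
\eqref{mean},
\begin{equation}\label{int}
\frac1{\#W}\sum_{w\in W}\epsilon(w)\,\theta(P,w\sigma)\in\Lambda.
\end{equation}

Fix a monomial $x$. Let $Y_j$ be the set of triples consisting of:
\begin{itemize}
\item a chain $\pi_0<\dots<\pi_j$ of partitions of $I$;
\item a labelling of the blocks $\beta$ of $\pi_j$ by variables
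$x_{\nu(\beta),i(\beta)}$, with $|\nu(\beta)|=\#\beta$, such that the
product of the labels is $x$;
\item an orbit of $\bH_{P|\pi_0}$ on $\mathbf X$, the product over these
$\beta$ of the varieties of flags of type $\nu(\beta)$ in $\Fbar^\beta$.
\end{itemize}
The group $\Aut(P)$ acts on $Y_j$. So does $\phi$, through the third
component, and the two actions commute.

The coefficient of $x$ in $\theta(P,w)$ is the sum, over $\pi\in\Pi^w$ and
over the $w$-invariant labellings of $\pi$ with product $x$, of
$$
\prod_{\beta\in\pi/w}c^{(r)}_{\nu(\beta)}(P|\beta,w^r)=
\sum_{\pi_0\leq\pi}\mu_w(\pi_0,\pi)\cdot
\#\bigl(H_{P|\pi_0,w}\backslash\mathbf X^{w\phi}\bigr).
$$
The group $\bH_{P|\pi_0}$ and the stabilizers of the points of $\mathbf X$
are unit groups of algebras, hence connected. By Lang's theorem, the last
cardinality is therefore the number of $w\phi$-stable orbits of
$\bH_{P|\pi_0}$ on $\mathbf X$. By Hall's formula, $\mu_w(\pi_0,\pi)$ is the
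sum of $(-1)^j$ over the chains $\pi_0<\dots<\pi_j=\pi$ in $\Pi^w$. So the
coefficient of $x$ in $\theta(P,w)$ is $\sum_j(-1)^j\#Y_j^{w\phi}$. The
union $Y'_j$ of the $Y_j^{w\phi}$, for $w\in\Aut(P)$, is finite and stable
under $\Aut(P)$ and $\phi$. The mean of $\epsilon(w)\#Y_j^{w\sigma\phi}$
over $W$ is the trace of $\sigma\phi$ on the $\epsilon$-eigenspace of $W$ in
$\QQ[Y'_j]$. The trace of a rational matrix of finite order is an integer,
and \eqref{int} follows.

\step{Step 5: $\ev(\Lambda)\subset\calS^\circ$.}
Together with \eqref{int}, this will prove \eqref{mean}. Let $\Lambda'$ be
the subring of elements of $\Lambda$ with image in $\calS^\circ$. By
induction, assume that it contains all elements of degree less than $n$. It
then contains the subgroup $D$ of $\Lambda_n$ generated by products of two
elements of positive degree. The $\sfh_{\nu,k}$ with $k|\nu|=n$ form a basis
of $\Lambda_n/D$, and $\sfp_{\nu,k}\equiv k\,\sfh_{\nu,k}$ modulo $D$. We
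prove that these $\sfh_{\nu,k}$ lie in $\Lambda'$, by induction on $k$.

Let $n=km$, and let $P$ be a partial order on $\{1,\dots,m\}$. Replace each
point by a fibre of $k$ mutually incomparable points. This gives a partial
order $\tilde P$ on which $W=S_k^m$ acts. By \eqref{int}, the mean $f$ of
$\sgn(w)\theta(\tilde P,w)$ over $W$ lies in $\Lambda$. By the second
expression in \eqref{st}, $\ev(f)$ is induced from the character
$\St_k^{\otimes m}$ of a pattern group with Levi factor $G_k^m$. By the
first expression, it lies in $\calS^\circ$. Hence $f\in\Lambda'$.

Modulo $\QQ\otimes D$, the only pairs $(w,\pi)$ that contribute to $f$ are
those for which $w$ permutes the blocks of $\pi$ transitively. If there are
$r$ blocks, each of them meets each fibre in $k/r$ points, so $r$ divides
$k$. For $r=k$ there are $k!^{m-1}$ possible $\pi$, and $(k-1)!$ possible
$w$ for each of them. All these $w$ have the same sign and satisfy $w^k=1$,
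and each block is isomorphic to $P$. As $k!^{m-1}(k-1)!/\#W=1/k$, we obtain
$$
f\equiv\pm\sum_{|\nu|=m}c_\nu^{(k)}(P,1)\,\sfh_{\nu,k}
+\sum_{r<k,\;r|\nu|=n}a_{\nu,r}\,\sfh_{\nu,r}\pmod D,
$$
where the $a_{\nu,r}$ are integers because $f\in\Lambda$. By induction on
$k$, the first sum lies in $\Lambda'$. By \eqref{span} for the field
$\FF_{q^k}$, so does each $\sfh_{\nu,k}$. This finishes the connected case.

\step{Step 6: the reductive case.}
If $\bH$ is reductive, the preorder $Q$ of its identity component is an
equivalence relation. So $H$ normalizes an algebra
$A=\prod_iM_{m_i}(\FF_{q^{r_i}})$ with $\sum m_ir_i=n$, and contains $A^*$.
Write $C_r$ for the cyclic group $\Gal(\FF_{q^r}/\FF)$, which we also view
as a regular subgroup of $S_r$. The normalizer of $A$ in $G$ is
$A^*\rtimes\Gamma$, where $\Gamma$ is a product of groups $C_r\wr S_k$, and
$[H]$ is the mean of $v\mapsto[A^*v]$ over a subgroup of $\Gamma$.

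Call an $\calR$-valued class function on a finite group \emph{good} if it is
a $\ZZ$-linear combination of functions $\chi\cdot[K]$, with $\chi$ the
character of a representation over $\QQ$ and $K$ split. Products,
restrictions, inflations and inductions of good functions are good, and the
mean of a good function lies in $\calS$. It suffices to prove that
$v\mapsto[A^*v]$ is good.

For $g\in\GL(V)$, consider the automorphism
$(v_1,\dots,v_d)\mapsto(gv_d,v_1,\dots,v_{d-1})$ of $V^d$. This construction
defines a ring endomorphism $\rho_d$ of $\calR$. For an $\calR$-valued class
function $\Phi$ on a finite group $C$, define $\Phi^{\wr k}$ on $C\wr S_k$
as the product, over the cycles of the permutation, of $\rho_d(\Phi(c))$,
where $d$ is the length of the cycle and $c$ is the product of the
components along it. If $C\subset G_m$ normalizes $L\subset G_m$ and
$\Phi(c)=[Lc]$, then conjugation by block diagonal matrices shows that
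\begin{equation}\label{wr}
[L^kv]=\Phi^{\wr k}(v)\qquad(v\in C\wr S_k).
\end{equation}

If $\Phi$ is good, then so are all $\Phi^{\wr k}$. Indeed, we have
$$
(\Phi+\Phi')^{\wr k}=\sum_{i+j=k}
\Ind_{(C\wr S_i)\times(C\wr S_j)}^{C\wr S_k}
\bigl(\Phi^{\wr i}\cdot\Phi'^{\,\wr j}\bigr).
$$
So the set of $\Phi$ for which all $\Phi^{\wr k}$ are good is closed under
addition, and, by induction on $k$, under negation. We may thus assume that
$\Phi=\chi\cdot[K]$. Then $\Phi^{\wr k}$ is the product of the character of
the $k$th tensor power of $\chi$ and of the function $[K]^{\wr k}$ on $S_k$.
Regard the $\rho_d[K]$ as power sums. By the formulas of Frobenius and
Jacobi--Trudi, the coefficient in $[K]^{\wr k}$ of each irreducible
character of $S_k$ is an integer polynomial in the means of the
$[K]^{\wr i}$. By \eqref{wr} these means are the $[K\wr S_i]$, which lie in
$\calS$.

In view of \eqref{wr}, it remains to show that
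$\Phi(v)=[\GL_m(\FF_{q^r})v]$ is good on $C_r$. Put
$f_r=[\GL_m(\FF_{q^r})]\in\calR_{mr}$. If $v$ has order $d$, then
\begin{equation}\label{shin}
[\GL_m(\FF_{q^r})v]=\rho_d(f_{r/d}).
\end{equation}
To see this, let $\FF'$ be the fixed field of $v$. By Shintani
\cite[\S2]{Shi}, for $h$ in this coset $h^d$ is conjugate under
$\GL_m(\FF_{q^r})$ to some $g\in\GL_m(\FF')$, and each conjugacy class of
$\GL_m(\FF')$ arises with a frequency proportional to its size. (This is
usually stated with $v$ the Frobenius over $\FF'$. The other generators are
obtained by raising to a power prime to $\#G_{mr}$.) After extension of
scalars from $\FF'$ to $\FF_{q^r}$, the map $h$ permutes $d$ summands
cyclically, and $h^d$ acts on the first as a conjugate of $g$. Conjugacy of
matrices does not depend on the field, so \eqref{shin} follows.

The coefficient of $t^k$ in $\exp(\sum_r\iota_r\St_\ba^{(r)}t^r/r)$ is a
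mean as in \eqref{mean}. Here $P$ is the disjoint union of $k$ copies of
$P_\ba$, and $W=S_\ba\wr S_k$, $\sigma=1$, and $\epsilon$ is the product of
the signs of the $k$ components. By \eqref{one}, the series
$\exp(\sum_rf_rt^r/r)$ therefore has its coefficients in $\calS^\circ$.
Write it as $\prod_j(1-y_jt^j)^{-1}$ with $y_j\in\calS^\circ$. Then
$f_r=\sum_{j|r}j\,y_j^{r/j}$, and for $v$ of order $d$ we get
$$
\Phi(v)=\sum_{j\,|\,r/d}j\,\rho_d(y_j)^{r/dj}.
$$
This says that $\Phi$ is the sum, over $j\mid r$, of the functions induced
from $C_{r/j}$ to $C_r$ by the restriction of $y_j^{\wr r/j}$ to
$C_{r/j}\subset S_{r/j}$. Hence $\Phi$ is good.
\end{proof}

\begin{rem}
The proof is effective, but the multiplicities that it produces come from
counting orbits on flags and may depend on $q$. We do not know whether they
can always be chosen independently of $q$.
\end{rem}

\begin{rem}
The connected case has a converse. Let $q>n$, and let $A$ be any subalgebra
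of $M_n(\FF)$ such that $[A^*]\in\QQ\otimes\calS^\circ$. By \eqref{one}, the
distribution of characteristic polynomials on $A^*$ is a linear combination
of the distributions on the $T_w$. Each $T_w$ contains an element with
separable characteristic polynomial, and this polynomial determines the
class of $w$. So $A$ contains such an element, and hence an \'etale
subalgebra of dimension $n$.
\end{rem}

\noindent
We turn to denominators. For $T'$ and $N'$ there are explicit relations,
independent of $q$, and for these we can say exactly which primes are
needed. Let $\calB_n$ be the Grothendieck group of finite $G_n$-sets, and
write $(K)$ for the class of $G_n/K$. The rule $(K)(K')=(K\times K')$ makes
$\calB=\bigoplus_n\calB_n$ a commutative graded ring. If $X$ is a $G_j$-set,
a point of its power $X^e$ in $\calB$ is a decomposition of $\FF^{je}$ into
$e$ numbered summands of dimension $j$, each with a structure of type $X$.
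The group $C_e$ acts freely on $X^e$ by rotating the summands, and we write
$X\wr C_e$ for the quotient. If $X=\sum a_i(K_i)$, then $X\wr C_e$ is a
combination of the $((K_{i_1}\times\dots\times K_{i_{e/d}})\wr C_d)$. The
coefficients count necklaces and are integer-valued polynomials in the
$a_i$. We use the same polynomials to define $X\wr C_e$ for all
$X\in\calB_j$.

Define $b_j\in\calB_j$ and $t_n,u_n\in\calB_n$ by
\begin{equation}\label{witt}
\prod_{j\geq1}(1-b_j)=1+\sum_\ba(-1)^{\ell(\ba)}(B_\ba),\qquad
t_n=\sum_{j|n}j\,b_j^{n/j},\qquad
u_n=\sum_{j|n}b_j\wr C_{n/j},
\end{equation}
where $\ba$ runs through the compositions of all positive integers. Thus the
$t_n$ are the ghost components of the Witt vector $(b_j)$; the link between
Witt vectors and necklaces is classical, see \cite{DS}. Only split subgroups
occur in $t_n$ and $u_n$. For $X,Y\in\calB_n$, move the negative terms of
the equation $X=Y$ to the other side and replace each $(K)$ by $M^K$. We
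write $X\sim_lY$ if the two resulting direct sums are functorially
isomorphic for $G$-objects $M$ of every $\ZZl$-linear additive category.

\begin{theorem}\label{denom}
Let $n\geq2$ and let $l$ be a prime. Then $(T')\sim_lt_n$ if and only if
$l\nmid q^n-1$. Moreover, $(N')\sim_lu_n$ if and only if $l\nmid q^d-1$ for
every divisor $d<n$ of $n$.
\end{theorem}

\noindent
For $n=2$ we have $b_2=(G)-(B)$, and we recover Theorem~\ref{old}. For $n=3$
the second relation reads
$$
M^{N'}\oplus M^{G_1\times B_{(1,1)}}\oplus M^{B_{(2,1)}}\oplus M^{B_{(1,2)}}
\cong
M^{T\rtimes C_3}\oplus M^{G_1\times G_2}\oplus M^{B_{(1,1,1)}}\oplus M^G.
$$
For $q=2$ and $n$ prime, the second relation holds at every prime $l$.

\begin{proof}
Let $C$ be a finite group, $V$ an $\FF[C]$-module of dimension $n$, and
$X\in\calB_n$. Write $X(V)$ for the number of fixed points of $C$ in $X$,
where $C$ maps to $G_n$ by a choice of basis. Following \cite{SE}, we use
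Conlon's theorem (\cite[\S81B]{CR}; see the proof of
\cite[Th\'eor\`eme~3]{SE}). Combined with Yoneda's lemma, it says that
$X\sim_lY$ if and only if $X(V)=Y(V)$ for $V=\FF^n$ and all $C\subset G$
that are \emph{cyclic modulo $l$}, that is, have a normal $l$-subgroup with
cyclic quotient.

We first compute $t_n(V)$ for any $C$. Take symbols $y^V$, indexed by the
isomorphism classes of $\FF[C]$-modules, with $y^Vy^{V'}=y^{V\oplus V'}$.
The number $(XX')(V)$ is the sum of $X(V_1)X'(V_2)$ over the decompositions
$V=V_1\oplus V_2$ into submodules. Hence
$X\mapsto\sum_VX(V)y^V/\#\Aut(V)$ is a ring homomorphism. By Hall's formula,
the value at $V$ of the first series in \eqref{witt} is the M\"obius number
of the lattice of submodules of $V$. This number vanishes unless $V$ is
semisimple, and is multiplicative over the isotypic components. For $V=S^k$,
with $S$ simple and $Q=\#\End_C(S)$, it is $(-1)^kQ^{k(k-1)/2}$. By an
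identity of Euler, the image of the series is therefore
$$
\prod_S\;\sum_{k\geq0}\frac{(y^S)^k}{(1-Q)\cdots(1-Q^k)}
=\exp\Bigl(-\sum_S\sum_{k\geq1}\frac{(y^S)^k}{k(Q^k-1)}\Bigr).
$$
As $\prod(1-b_j)=\exp(-\sum t_n/n)$, we conclude that
\begin{equation}\label{tn}
t_n(V)=\dim S\cdot\frac{\#\GL_k(\FF_Q)}{Q^k-1}
\quad\text{if $V\cong S^k$ with $S$ simple,}\qquad
t_n(V)=0\quad\text{otherwise.}
\end{equation}

Now let $C\subset G$ and $V=\FF^n$. The number $(T')(V)$ counts the
$\FF$-algebra embeddings of $\FF_{q^n}$ in $\End_C(V)$. It is zero unless
$C$ is abelian and $V\cong S^k$ with $S$ simple. In that case
$Q=q^{\dim S}$, and the image of an embedding contains the centre $\FF_Q$ of
$\End_C(V)=M_k(\FF_Q)$. By Skolem--Noether the embeddings form $\dim S$
orbits under $\GL_k(\FF_Q)$, so their number is given by \eqref{tn}. Thus
$(T')(V)\neq t_n(V)$ exactly when $C$ is non-abelian and $V\cong S^k$.

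Suppose that such a $C$ is cyclic modulo $l$. It has a non-trivial normal
$l$-subgroup. As $S$ is simple and faithful, this subgroup fixes no non-zero
vector of $V$, and so $l\mid q^n-1$. Conversely, let $l\mid q^n-1$, and let
$e$ be the order of $q$ modulo $l$. Then the group
\begin{equation}\label{bad}
C=\bmu_l\rtimes C_n\subset N'\quad\text{if $e=n$,}\qquad
C=\bmu_l\wr C_{n/e}\subset\GL_{n/e}(\FF_{q^e})\quad\text{if $e<n$,}
\end{equation}
is non-abelian, irreducible on $V$, and cyclic modulo $l$. This proves the
first assertion.

For the second, note that if $C_e$ acts freely on a $C$-set $Y$ and commutes
with $C$, the number of fixed points of $C$ in $Y/C_e$ is
$$
\frac1e\sum_{\chi\colon C\to C_e}
\#\{y\in Y: cy=\chi(c)y\text{ for all }c\in C\}.
$$
For a homomorphism $\chi$ with kernel $C_0$ and image of order $d$, let
$V_0$ run through the $C_0$-submodules of $V$ with
$V=\bigoplus_{c\in C/C_0}cV_0$. For $Y=X^e$, the term of $\chi$ is
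$\sum_{V_0}X^{e/d}(V_0)$, as one sees by taking for $V_0$ the sum of the
first $e/d$ summands. The resulting formula for $(X\wr C_e)(V)$ is
polynomial in $X$, so it holds for virtual $X$ as well. Summing over the
terms of $u_n$, and treating $G/N'=(G/T')/C_n$ in the same way, we get
\begin{equation}\label{un}
u_n(V)=\frac1n\sum_{\chi\colon C\to C_n}\sum_{V_0}t_{n/d}(V_0),\qquad
(N')(V)=\frac1n\sum_{\chi\colon C\to C_n}s(\chi).
\end{equation}
Here $s(\chi)$ is the number of $\FF_{q^n}$-vector space structures on $V$,
extending that over $\FF$, for which each $c\in C$ is $\chi(c)$-semilinear.

Suppose first that $l\nmid q^n-1$, and let $C$ be cyclic modulo $l$. We
compare the terms of a given $\chi$ in \eqref{un}. Put
$\FF'=\FF_{q^{n/d}}$. By what we have proved, $t_{n/d}(V_0)$ counts the
embeddings of $\FF'$ in $\End_{C_0}(V_0)$. So both terms count structures of
free $A$-module of rank one on $V$ for which $C$ acts semilinearly through
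$C/C_0$. In the first, $A=(\FF')^d$ with its factors permuted cyclically; in
the second, $A=\FF_{q^n}$. In both cases the ring of invariants is $\FF'$.
Given such a structure, $C_0$ lies in $A^*$, whose order is prime to $l$.
The commutator subgroup of $C$ is an $l$-group contained in $C_0$. Hence $C$
is abelian, and $C_0$ lies in $\FF'^*$. So fix an embedding of $\FF'$ in
$\End_C(V)$ whose image contains $C_0$. Let $c\in C$ generate $C/C_0$, and
let $v$ be the corresponding automorphism of $A$. The number of structures
extending the embedding is the value at $c$ of the class function $[A^*v]$
on $\GL_d(\FF')$. By \eqref{wr} and \eqref{shin}, over the ground field
$\FF'$, this function is $\rho_d[\FF'^*]$ for both algebras $A$. Hence
$u_n(V)=(N')(V)$. Taking $l=p$, we see that this equality holds for all
cyclic $C$.

Suppose next that $q$ has order $n$ modulo $l$, so that $l\nmid n$. Let $C$
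be cyclic modulo $l$ but not cyclic. It has a non-trivial normal
$l$-subgroup $L$. A central element of $L$ of order $l$ generates a subfield
of $\End(V)$ of degree $n$. So $L$ is irreducible and spans this field, and
$C$ normalizes it. As $l\nmid n$, the group $L$ centralizes every subfield
of degree $n$ that it normalizes, so there is no other. Hence $(N')(V)=1$.
Each $C_0$ contains $L$, so only the trivial $\chi$ contributes to $u_n(V)$,
and $u_n(V)=t_n(V)/n=1$.

Suppose finally that the order $e$ of $q$ modulo $l$ is a proper divisor of
$n$. The case $l=n=2$ is part of Theorem~\ref{old}, and we exclude it. Take
$C$ as in \eqref{bad}. By \eqref{tn} and \eqref{un} we have $u_n(V)\geq1$.
But no conjugate of $C$ lies in $N'$. For $l=2$, this is because $\bmu_2^n$
is not metacyclic. For $l$ odd, note that an element of order $l$ of $N'-T'$
fixes a non-zero vector, by Hilbert's Theorem~90. The non-cyclic group
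$\bmu_l^{n/e}$ is generated by elements that fix no such vector, so it would
have to embed in $T'$. Thus $(N')(V)=0$.
\end{proof}

\noindent
For the negative results that follow we need all split subgroups. By
Borevich \cite{Bor}, if $q\geq7$ each of them lies between a pattern group
$H_P$ and its normalizer. This normalizer is $H_P\cdot\Aut(P)$: it
normalizes the algebra spanned by $H_P$, in which any two complete sets of
primitive orthogonal idempotents are conjugate.

\begin{rem}
By Conlon's theorem, Theorem~\ref{main} holds over $\ZZl$ whenever
$l\nmid\#G$. Unlike in Theorem~\ref{denom}, one cannot always take $l=p$.
Let $p\geq7$ and $H=\GL_2(\FF_{q^2})\subset G_4$. Let $C$ be the group of
matrices
$\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$ with
$a\in\FF_{q^2}^*$ and $b\in\FF_{q^2}$, and let $C'$ be the larger group in
which $b$ runs through $M_2(\FF)$. Both are cyclic modulo $p$. If a split
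$K$ contains a conjugate of $C$, its pattern group contains a subgroup of
index at most $4$ of that conjugate, and so stabilizes at most one proper
non-zero subspace, a plane. Hence $K$ is conjugate to $G$ or $B_{(2,2)}$. It
follows that $C$ and $C'$ have equally many fixed points in $G/K$ for every
split $K$. But $C$ has a fixed point in $G/H$, and $C'$ has none because
$q^4\nmid\#H$.
\end{rem}

\noindent
One would like Theorem~\ref{main} to hold for every subgroup of maximal
rank. It does not, even if $M^H$ is replaced by a sum of several copies of
itself.

\begin{theorem}\label{counter}
Let $q\equiv-1\pmod{385}$, for example $q=769$, and let $n=92$. There is an
algebraic subgroup $\bH$ of maximal rank of $\GL_n$, defined over $\FF$,
such that $[\bH(\FF)]$ is not a rational linear combination of the $[K]$
with $K$ split.
\end{theorem}

\begin{proof}
We construct $g,g'\in G$ at which all these $[K]$ agree. Note that $q$ is
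odd, as $-1$ is not a power of $2$ modulo $7$. Identify
$\bmu_{385}\subset\FF_{q^2}^*$ with $\ZZ/5\times\ZZ/7\times\ZZ/11$, on which
Frobenius acts as $-1$. Call a coset of one of the three factors a
\emph{line}. For a permutation $\tau$ of $J=\{\pm1,\pm2\}$ that has no fixed
point and commutes with $-1$, consider the twelve lines
$$
(j,j,*),\qquad(*,j,j),\qquad(\tau j,*,j)\qquad(j\in J).
$$
Their only intersections are the twelve distinct points $(j,j,j)$,
$(\tau j,j,j)$ and $(\tau j,\tau j,j)$, and any other line meets their union
in at most two points. For $\tau=(1,2)(-1,-2)$ the lines form two disjoint
hexagons, exchanged by Frobenius. For $\tau=(1,2,-1,-2)$ they form a single
$12$-gon. In these two cases, let $f$ and $f'$ be the product of the $t-x$,
taken over the twelve lines and the points $x$ on each. These are
polynomials of degree $92$ over $\FF$. Let $g$ and $g'$ be their companion
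matrices.

Put $(d_1,\dots,d_6)=(5,7,11,5,7,11)$. Grouping conjugate lines, we get
$f=f_1\cdots f_6$, where $f_i$ is an irreducible quadratic evaluated at
$t^{d_i}$, and is itself a product of $d_i$ distinct irreducible quadratics.
The polynomials $f_i$ and $f_{i+1}$ (indices modulo $6$) share exactly one
irreducible factor, and there are no other common factors. The same holds
for $f'$. So there is a bijection between the irreducible factors of $f$ and
those of $f'$ that takes each $f_i$ to $f'_i$. In particular, the
centralizers of $g$ and $g'$ have the same order.

Consider a non-constant monic divisor of $f$ that is a polynomial in $t^d$,
with $d>1$. No root of $f$ has multiplicity above $2$, so $p\nmid d$, and
hence $d\mid385$. The roots of $f$ contain only four lines in each
direction, so $d$ is prime. Each of these lines contains simple roots, so
the divisor is one of the two $f_i$ with $d_i=d$, or their product. Again
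the same holds for $f'$.

By Borevich's theorem, a split group is a union of cosets $H_Pv$ with
$v\in\Aut(P)$. Let $h$ be a uniformly random element of such a coset. We
show that $h$ is conjugate to $g$ and to $g'$ with equal probability. The
$v$-orbits $c$ of equivalence classes of $P$ form a partially ordered set,
and give a decomposition $\FF^n=\bigoplus V_c$. Say that $c$ consists of
$d_c$ classes of size $m_c$; these classes are mutually incomparable. The
blocks $h_{cc'}$ of $h$ are independent, and zero unless $c\leq c'$. The
class of $h_{cc}$ is distributed according to $\rho_{d_c}[G_{m_c}]$. If
$c<c'$ and $d_c$ is prime to $d_{c'}$, then $v$ is transitive on the pairs
formed by a class in $c$ and a class in $c'$, so $h_{cc'}$ is uniformly
distributed in $\Hom(V_{c'},V_c)$.

If $h$ is conjugate to $g$, the characteristic polynomials of the $h_{cc}$
give a factorization $f=\prod F_c$ with $F_c\in\FF[t^{d_c}]$. By the above,
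our bijection matches such factorizations of $f$ with those of $f'$. Fix one
of them. Then $h$ is conjugate to $g$ and gives this factorization if and
only if:
\begin{itemize}
\item[(a)] each $h_{cc}$ is conjugate to the companion matrix of $F_c$;
\item[(b)] for each irreducible $\varphi$ dividing both $F_c$ and $F_{c'}$,
with $c\neq c'$, the $\varphi$-primary part of $h$ is not semisimple.
\end{itemize}
For a given $c$, condition (a) has probability $1/\#(\FF[t]/F_c)^*$ if
$d_c=1$, and $(q^2-1)^{-m_c/2}$ if $d_c>1$. Now fix diagonal blocks
satisfying (a). In (b), the integers $d_c$ and $d_{c'}$ are coprime, because
parallel lines are disjoint. If $c$ and $c'$ are incomparable, (b) fails:
the stable subspaces $\bigoplus_{b\leq c}V_b$ and $\bigoplus_{b\leq c'}V_b$
contain two different copies of $\FF[t]/\varphi$. If $c<c'$, the primary
parts for the common factors $\varphi$ of $F_c$ and $F_{c'}$ define a class
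in
$$
\Ext^1_{\FF[t]}(V_{c'},V_c)\cong\bigoplus_\varphi\FF[t]/\varphi,
$$
and (b) asks that all its components be non-zero. This class depends only on
the $h_{bb'}$ with $c\leq b\leq b'\leq c'$, and it is a surjective affine
function of $h_{cc'}$ when the other blocks are fixed. Choosing the blocks
in order of increasing size of the interval $[c,c']$, we see that the
conditions in (b) for comparable pairs are independent, each with
probability $1-q^{-2}$. All these numbers are the same for $f$ and $f'$.
Hence $[K](g)=[K](g')$ for every split $K$.

For $\Sigma\subset\{1,\dots,6\}$, let
$H_\Sigma\subset\GL_{46}(\FF_{q^2})\subset G$ be the group of block upper
triangular matrices, with diagonal blocks of sizes $d_1,\dots,d_6$, whose
$i$th diagonal block lies in $\FF_{q^2}^*\wr C_{d_i}$ if $i\in\Sigma$ and is
a diagonal matrix otherwise. By restriction of scalars, $H_\Sigma$ is the
group of $\FF$-points of a subgroup of maximal rank of $\GL_{92}$. Let $A$
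be the set of elements of the largest $H_\Sigma$ that lie in none of the
others. By inclusion--exclusion, $[A]$ is a rational combination of the
$[H_\Sigma]$. So it is enough to show that $[A](g)\neq[A](g')$.

The eigenvalues of $h\in A$, as a matrix over $\FF_{q^2}$, form six cosets
of the groups $\bmu_{d_i}$. As an element of $G$, it becomes $h\oplus\bar h$
over $\FF_{q^2}$, where the bar denotes Frobenius. If this is conjugate to a
companion matrix, $h$ and $\bar h$ have no eigenvalue in common. For $g'$
this would separate the twelve lines into two sets of six that do not meet,
which is impossible for a $12$-gon. So $[A](g')=0$. For $g$, choose diagonal
blocks whose eigenvalues are the six lines of one hexagon. Then choose the
other blocks, as above, so that each double eigenvalue has a single Jordan
block. The two hexagons being disjoint, this element of $A$ is conjugate to
$g$, and $[A](g)\neq0$.
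\end{proof}

\end{document}
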